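\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zm}{\Z/m\Z}
\newcommand{\zq}{\Z/q\Z}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Largest sum-free subsets of groups of type III]{A short proof of the classification of the largest sum-free subsets of abelian groups of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite abelian groups of type III are those whose order has only prime factors congruent to $1$ modulo $3$. Balasubramanian, Prakash and Ramana classified the largest sum-free subsets of these groups, starting from a structure theorem of Green and Ruzsa whose proof is computer-assisted. We give a short proof of the classification that uses neither this structure theorem nor a computer. It also yields the formula of Green and Ruzsa for the size of these subsets. Besides the orthogonality of characters, we assume only the theorems of Kneser, Cauchy--Davenport and Vosper.
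\end{abstract}

\maketitle

\section{Introduction}

A set $A$ in an abelian group is \emph{sum-free} if $A+A$ does not meet $A$. The standard example is the middle third of a cyclic group. A finite abelian group $G$ has \emph{type III} if all the primes dividing its order are congruent to $1$ modulo $3$.

Let $c(G)$ be the maximum size of a sum-free subset of $G$. Diananda and Yap \cite{DY} found $c(G)$ for all groups that are not of type III. For a group of type III, of order $n$ and exponent $m$, Green and Ruzsa \cite{GR} proved that
\begin{equation}\label{size}
c(G)=\frac{m-1}{3m}\,n .
\end{equation}
The sets of this size were then determined by Balasubramanian, Prakash and Ramana \cite[Theorem 1.1]{BPR}. The case of prime exponent goes back to Rhemtulla and Street~\cite{RS}. The purpose of this article is to prove \eqref{size} and the classification together, by a short argument.

We use the notation of \cite{BPR} for the statement. A \emph{splitting} of $G$ is a pair $(H,f)$ consisting of a subgroup $H$ and an injective homomorphism $f:\zm\to G$ such that $G=H\oplus f(\zm)$. Splittings exist by the structure theorem for finite abelian groups. For $B\subset H$ and $C\subset\zm$ we put $(B,C)=B+f(C)$. A subscript $m$ on a set of integers indicates reduction modulo $m$, and $[a,b]$ is the set of integers $j$ with $a\le j\le b$.

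\begin{thm}\label{main}
Let $G\ne\{0\}$ be a group of type III, of order $n$ and exponent $m=3l+1$. Then $c(G)=ln/m$, and the sum-free subsets of $G$ of this size are precisely the sets
\begin{enumerate}
\item[(i)] $(H,[l+1,2l]_m)$,
\item[(ii)] $(K,\{l\}_m)\cup(K^c,\{2l\}_m)\cup(H,[l+1,2l-1]_m)$,
\item[(iii)] $(K,\{l,2l+1\}_m)\cup(K^c,\{l+1,2l\}_m)\cup(H,[l+2,2l-1]_m)$,
\end{enumerate}
where $(H,f)$ is a splitting of $G$, $K$ is a subgroup of $H$, and $K^c=H\setminus K$.
\end{thm}

The arXiv text of \cite{BPR} has $[l,2l]_m$ in (i). This is a misprint, since that set is not sum-free, and the proofs there use $[l+1,2l]_m$.

The only earlier proof of Theorem~\ref{main} that we know has two parts. The first is \cite[Proposition 7.2]{GR}, which places a large sum-free set over the middle two thirds of a cyclic quotient. It relies on machine computation when that quotient is small. The second, in Sections 4 and 5 of \cite{BPR}, classifies the extremal sets of cyclic groups by a case analysis and then lifts the result to $G$. We replace both parts. The main new step is a Fourier inequality, Lemma~\ref{five}. It comes from the fact that a sum-free set containing $a$ contains at most two of
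\[
x,\quad x+a,\quad 2x+2a,\quad 2x+a,\quad 2x .
\]
This inequality deals with all composite exponents at once. Only prime exponents remain, and for these the classical addition theorems are available.

Several of our tools are borrowed, although we prove them all. The special character of Subsection~\ref{special}, the study of its fibres and the pairing of $x$ with $2x$ are due to Green and Ruzsa \cite{GR}. Bounding a Fourier coefficient by means of the disjointness of $A$ and $A+a$ is the method of \cite{GR} and of Lev \cite{LevP}. The form of Proposition~\ref{strip}, the use of midpoints and of fibres more than half full in Lemma~\ref{narrow}, and the final choice of splitting come from \cite{BPR}. Our treatment of prime exponents is close in spirit to the work of Lev \cite{Lev5} and of Reiher and Zotova \cite{RZ} on primes congruent to $2$ modulo $3$. In particular, \cite{RZ} applies the Cauchy--Davenport theorem to the largest fibres and settles one small prime by a weighted sum of Kneser inequalities, as we do.

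\section{Preliminaries}

\subsection{Notation} From now on $G$, $n$, $m$ and $l$ are as in Theorem~\ref{main}. Every divisor of $n$ is congruent to $1$ modulo $6$, and we write $m=6k+1$, so that $l=2k$. In particular $x\mapsto2x$ is an automorphism of $G$. We write $|X|$ for the cardinality of $X$, $u\cdot X$ for $\{ux:x\in X\}$, and $\E$ for the average over $G$. The letter $A$ denotes a non-empty sum-free subset of $G$, with indicator function $g$ and density $\alpha=|A|/n$. Note that $A$ is disjoint from $A-A$ as well as from $A+A$.

\subsection{Three Addition Theorems} Let $X$ and $Y$ be non-empty subsets of a finite abelian group. The following results can be found in \cite[Chapters 2 and 4]{Nat}.

\smallskip
\noindent\emph{Kneser's theorem.} If $K$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X|+|Y|-|K|$.

\smallskip
\noindent\emph{The Cauchy--Davenport theorem.} If the group has prime order $p$, then $|X+Y|\ge\min(p,|X|+|Y|-1)$.

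\smallskip
\noindent\emph{Vosper's theorem.} If the group has prime order $p$, if $|X|,|Y|\ge2$ and if $|X+Y|=|X|+|Y|-1\le p-2$, then $X$ and $Y$ are arithmetic progressions with the same difference.

\subsection{Fibres of a Sum-free Set}\label{fibres} Given a surjective homomorphism $\phi:G\to\zq$, put
\[
A_j=A\cap\phi^{-1}(j),\qquad \alpha_j=\frac{|A_j|}{|\ker\phi|},\qquad S=\phi(A),\qquad S^*=S\cup(-S).
\]
Thus $\sum_j\alpha_j=q\alpha$.

\begin{lem}\label{fib}
\emph{(i)} If $\alpha_i+\alpha_j>1$, then $i+j\notin S$ and $i-j\notin S^*$.

\emph{(ii)} If $m$ is prime and $i,j,i+j\in S$, then $\alpha_i+\alpha_j+\alpha_{i+j}\le1+1/m$.
\end{lem}

\begin{proof}
(i) If $\phi(z)=i+j$, then $A_i$ and $z-A_j$ lie in one fibre and are too large to be disjoint. So the whole fibre over $i+j$ lies in $A+A$. Likewise the fibres over $\pm(i-j)$ lie in $A-A$.

(ii) The set $A_i+A_j$ lies in the fibre over $i+j$ and misses the non-empty set $A_{i+j}$. Its stabiliser is therefore a proper subgroup of $\ker\phi$, and so has index at least $m$ in $\ker\phi$. Kneser's theorem gives $1-\alpha_{i+j}\ge\alpha_i+\alpha_j-1/m$.
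\end{proof}

\subsection{The Special Character}\label{special} For a character $\chi$ of $G$ let $\hat g(\chi)=\E\, g\chi$. Parseval's identity and the absence of solutions to $x+y=z$ in $A$ give, respectively,
\begin{equation}\label{moments}
\sum_{\chi\ne1}|\hat g(\chi)|^2=\alpha(1-\alpha),\qquad
\sum_{\chi\ne1}|\hat g(\chi)|^2\hat g(\chi)=-\alpha^3 .
\end{equation}
Fix a character $\gamma\ne1$ for which $\re\hat g(\gamma)$ is least, and denote this least value by $-\lambda$. Taking real parts in \eqref{moments}, we get
\begin{equation}\label{lam}
\lambda\ge\frac{\alpha^2}{1-\alpha}.
\end{equation}
If $\gamma$ has order $q$, then $\gamma(x)=e^{2\pi\mathrm{i}\phi(x)/q}$ for a surjective homomorphism $\phi:G\to\zq$. We call $\phi$ the \emph{special} homomorphism.

\section{A Sketch of the Proof of Theorem~\ref{main}}

Nearly all the work goes into the following statement.

\begin{prop}\label{strip}
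If $\alpha\ge2k/m$, then some surjective homomorphism $G\to\zm$ maps $A$ into $[2k,4k+1]_m$.
\end{prop}

Call a surjective homomorphism $\phi:G\to\zq$, where $q=6r+1>1$, \emph{central} if $\phi(A)\subset[r+1,5r]_q$. The special homomorphism is central exactly when $\re\gamma(a)<1/2$ for all $a\in A$. We first show that this holds whenever $20\alpha+16\lambda>9$. We then show that a multiple of any central homomorphism satisfies the proposition. In view of \eqref{lam}, this settles all composite $m$.

For a prime $m\ge13$ we prove that $|S^*|$ is $2k+2$ or $2k$. In the first case Vosper's theorem identifies $S^*$. In the second, \eqref{lam} improves enough to give $20\alpha+16\lambda>9$ again. A short calculation handles $m=7$. In Section~\ref{final} we deduce the theorem by examining the fibres over the two ends of $[2k,4k+1]_m$.

\section{Proof of Proposition~\ref{strip}}

Throughout this section $\alpha\ge 2k/m=\frac13-\frac1{3m}$. In particular $\alpha\ge2/7$, so that $\lambda\ge4/35$ by \eqref{lam}.

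\subsection{A five-cycle inequality}

\begin{lem}\label{five}
If $\re\gamma(a)\ge1/2$ for some $a\in A$, then $20\alpha+16\lambda\le9$.
\end{lem}

\begin{proof}
Write $\gamma(x)=e^{\mathrm{i}\theta(x)}$ and $\theta(a)=2\tau$ with $|\tau|\le\pi/6$. We have $\E\,g\cos\theta=-\lambda$, and we put $\nu=\E\,g\cos2\theta$. Since $\gamma$ and $\gamma^2$ are non-trivial, $\cos(\theta+t)$ and $\cos(2\theta+t)$ have mean zero for every real $t$.

In the cyclic sequence $x,\ x+a,\ 2x+2a,\ 2x+a,\ 2x$, any two neighbours either differ by $a$ or have the form $y,2y$. They cannot both lie in $A$, so
\[
g(x)+g(x+a)+g(2x+2a)+g(2x+a)+g(2x)\le2 .
\]
Multiply this by $1-\cos\theta(2x+a)$ and average over $x$. In each term take the argument of $g$ as the new variable $y$. With $\theta=\theta(y)$, the five weights become
\[
1-\cos(2\theta\pm2\tau),\qquad 1-\cos(\theta\pm2\tau),\qquad 1-\cos\theta .
\]
Their sum is $5-(1+2\cos2\tau)\cos\theta-2\cos2\tau\cos2\theta$. Hence
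\begin{equation}\label{cycle}
5\alpha+(1+2\cos2\tau)\lambda-2\nu\cos2\tau\le2 .
\end{equation}

Next let $P(t)=2\bigl(\frac{\sqrt3}{2}-\cos t\bigr)^2=\frac52-2\sqrt3\cos t+\cos2t$. Multiply the inequality $g(x)+g(x+a)\le1$ by $P(\theta(x)+\tau)$ and average in the same way. The total weight of $g(y)$ is now $P(\theta+\tau)+P(\theta-\tau)$, and we obtain
\begin{equation}\label{edge}
5\alpha+4\sqrt3\,\lambda\cos\tau+2\nu\cos2\tau\le\tfrac52 .
\end{equation}
When \eqref{cycle} and \eqref{edge} are added, $\nu$ cancels. Since $\lambda>0$ and $1+2\cos2\tau+4\sqrt3\cos\tau\ge8$, we get $10\alpha+8\lambda\le9/2$.
\end{proof}

\subsection{Central homomorphisms}

In the next two lemmas $\phi:G\to\zq$ is any central homomorphism, and the notation of Subsection~\ref{fibres} refers to it.

\begin{lem}\label{pairs}
We have $q=m$ and $\alpha=2k/m$. If $\phi(x)$ or $-\phi(x)$ lies in $[k+1,2k]_m$, then exactly one of $x$ and $2x$ belongs to $A$.
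\end{lem}

\begin{proof}
Let $q=6r+1$ and $J=[r+1,2r]_q\cup[4r+1,5r]_q$. Doubling maps $J$ bijectively onto $[2r+1,4r]_q$. So the pairs $\{x,2x\}$ with $\phi(x)\in J$ partition $\phi^{-1}([r+1,5r]_q)$, a set containing $A$. Each pair has at most one element in $A$, and $q$ divides $m$. Therefore
\[
\alpha\le\frac{2r}{q}=\frac13-\frac1{3q}\le\frac13-\frac1{3m}\le\alpha,
\]
and equality holds throughout.
\end{proof}

\begin{lem}\label{narrow}
There is a unit $u$ of $\zm$ such that $u\cdot S\subset[2k,4k+1]_m$.
\end{lem}

\begin{proof}
Identify residues with the integers in $[0,m-1]$, and put
\[
I=[2k+1,4k],\qquad L=S^*\cap[k+1,2k],\qquad B=\{2i,\ m-2i: i\in L\}\subset I .
\]
If $L\subset\{2k\}$ we take $u=1$. Assume then that $L$ has an element less than $2k$, so that $k\ge2$.

For $j\in I\setminus B$, Lemma~\ref{pairs} gives $\alpha_j=\alpha_{-j}=1$. By Lemma~\ref{fib}(i), $s\pm j\notin S^*$ for all $s\in S$, and hence for all $s\in S^*$. Thus
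\begin{equation}\label{holes}
I\setminus B\subset S^*,\qquad (S^*+S^*)\cap I\subset B .
\end{equation}
In particular $L+L\subset B$, so $B$ contains the midpoint of any two of its even members. As $B=m-B$, the same is true of its odd members. Consecutive members of $B$ therefore have opposite parity, and of any three consecutive members the second is the midpoint of the others. So $B$ is an arithmetic progression with an odd difference $d$.

Let $i=\max L$. If $i<2k$, then $2k+1\notin B$, and so $2k+1+i\in B$ by \eqref{holes}. This number exceeds $2i$, the last even term of $B$, and must be the next term. Hence
\begin{equation}\label{step}
i=2k\qquad\text{or}\qquad d=2k+1-i .
\end{equation}

\emph{Suppose that $d\ge3$.} If $L$ had an element $s\le2k-3$, then at least two of $2k+1,2k+2,2k+3$ would lie in $I\setminus B$. By \eqref{holes}, adding $s$ to them would give two members of $B$ at distance at most $2$. So $L\subset[2k-2,2k]$. The members of $L$ are congruent modulo $d$, whence $L=\{i\}$ and $i<2k$. Now \eqref{step} forces $i=2k-2$ and $d=3$. Then $m-2i=2i+3$, which gives $m=19$, $L=\{4\}$ and $B=\{8,11\}$. Since $4+8\in I\setminus B$, we have $8\notin S^*$. Thus $S\subset\{\pm4,\pm7,\pm9\}_{19}$, and $7\cdot S\subset\{\pm9,\pm8,\pm6\}_{19}\subset[6,13]_{19}$.

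\emph{Suppose that $d=1$.} Then $i=2k$ by \eqref{step}, so $B=I$ and $I\subset2\cdot S^*$. Let $C=\{2j:\alpha_j>1/2\}\subset\zm$. The fibres have odd size, so $|C|=2k$ by Lemma~\ref{pairs}. By Lemma~\ref{fib}(i), $C-C$ misses $2\cdot S^*$, and therefore misses $I$. A translate of $C$ containing $0$ is thus represented by integers in $[-2k,2k]$, no two of which differ by more than $2k$. So $C$ is a block of $2k+1$ consecutive residues with one removed. As $k\ge2$, each of $1,\dots,2k-1$ occurs as a difference in two disjoint pairs from this block. Hence $C-C\supset[1-2k,2k-1]_m$, and $2\cdot S\subset[2k,4k+1]_m$.
\end{proof}

\begin{cor}\label{crit}
Proposition~\ref{strip} holds if $20\alpha+16\lambda>9$. In particular it holds if $m$ is composite.
\end{cor}

\begin{proof}
If $20\alpha+16\lambda>9$, then the special homomorphism $\phi$ is central by Lemma~\ref{five}. By Lemmas~\ref{pairs} and~\ref{narrow}, some multiple $u\phi$ has the required properties. If $m$ is composite, then $m\ge49$ and $\alpha\ge16/49$. So \eqref{lam} gives
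\[
20\alpha+16\lambda\ge\frac{16}{49}\Bigl(20+\frac{256}{33}\Bigr)>\frac{444}{49}>9 .\qedhere
\]
\end{proof}

For the rest of this section $m$ is prime and $\phi$ is the special homomorphism, so that $q=m$. With $w_j=1-\cos(2\pi j/m)$ we have
\begin{equation}\label{weights}
\sum_j\alpha_j\ge2k,\qquad \frac1m\sum_jw_j\alpha_j=\alpha+\lambda .
\end{equation}

\subsection{When $m$ is a prime other than $7$}

Here $k\ge2$. Let $M=\alpha_h$ be the largest of the $\alpha_j$, and write $S_t=\{j:\alpha_j>t\}$.

\begin{lem}\label{heavy}
We have $M>1/2$, $0\notin S$ and $|S|\le4k$.
\end{lem}

\begin{proof}
Suppose that $M\le1/2$. Then $\alpha_i+\alpha_j+\alpha_{i+j}\le1+1/m$ for all $i$ and $j$. Indeed, this is clear if a term vanishes, and is Lemma~\ref{fib}(ii) otherwise. Multiply by $w_iw_j$ and average over $i$ and $j$. Since $w$ has mean $1$ and $\frac1m\sum_iw_iw_{s-i}=1+\frac12\cos(2\pi s/m)$, we get
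\[
2(\alpha+\lambda)+\Bigl(\alpha-\frac\lambda2\Bigr)\le1+\frac1m .
\]
As $3\alpha\ge1-1/m$, it follows that $\lambda\le4/(3m)\le4/39$, contrary to $\lambda\ge4/35$. So $M>1/2$. By Lemma~\ref{fib}(i), $0=h-h\notin S$, and in particular $h\ne0$.

Let $T=S_{1-M}$. By Lemma~\ref{fib}(i), $T+\{h,-h\}$ misses $S$. So there are exactly $2|T|$ values of $j$ for which $j$ or $j+h$ lies in $T$, and for these $\alpha_j+\alpha_{j+h}\le M$. For every other $j$ we have $\alpha_j+\alpha_{j+h}\le1-M+1/m$. This follows from the definition of $T$ if a term vanishes, and from Lemma~\ref{fib}(ii) otherwise. Summing over $j$, we find
\[
4k-1\le2|T|M+(m-2|T|)(1-M)=(2M-1)\cdot2|T|+(2-2M)\cdot\frac m2 .
\]
The right side is a convex combination of $2|T|$ and $m/2$, and $m/2<4k-1$. Hence $|T|\ge2k$. By the Cauchy--Davenport theorem $|T+\{h,-h\}|\ge2k+1$, so $|S|\le4k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strip} for primes $m\ge13$]
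We have
\[
\int_0^{1/2}\bigl(|S_t|+|S_{1-t}|\bigr)\,dt=\sum_j\alpha_j\ge2k .
\]
For $t\le1-M$ the integrand is at most $|S|\le4k$. So it is at least $4k$ for some $t$ with $1-M<t<1/2$. For this $t$, the sets $U=S_t$ and $V=S_{1-t}$ are non-empty subsets of $S$ with $|U|+|V|\ge4k$. By Lemma~\ref{fib}(i), $U-V$ misses $S^*$. The Cauchy--Davenport theorem now gives
\begin{equation}\label{cd}
m-|S^*|\ge|U-V|\ge|U|+|V|-1\ge4k-1 .
\end{equation}
Thus $|S^*|\le2k+2$. Also $|S^*|$ is even, because $0\notin S$, and $|S^*|\ge\sum_j\alpha_j\ge2k$. This leaves two cases.

\emph{Suppose that $|S^*|=2k+2$.} Then equality holds throughout \eqref{cd}, and $|U|,|V|\ge4k-|S|\ge2$. By Vosper's theorem $U-V$ is an arithmetic progression, and hence so is its complement $S^*$. For some unit $u$, the set $u\cdot S^*$ therefore consists of $2k+2$ consecutive residues. It is symmetric and omits $0$, so it equals $[2k,4k+1]_m$. The homomorphism $u\phi$ is as required.

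\emph{Suppose that $|S^*|=2k=l$.} Then $S=-S$, $A=\phi^{-1}(S)$ and $\alpha=l/m$. So $\hat g$ is real and is supported on the powers of $\gamma$. The $3l$ numbers $z_s=m\hat g(\gamma^s)$, $0<s<m$, are all at least $-m\lambda$. From $0\notin A$ and \eqref{moments} we get
\[
\sum z_s=-l,\qquad\sum z_s^2=l(2l+1),\qquad\sum z_s^3=-l^3 .
\]
Consequently
\[
0\le\sum(z_s+m\lambda)(z_s-1)^2=l(l+3)(2m\lambda-l-1).
\]
Hence $2m\lambda\ge l+1$, and $20\alpha+16\lambda\ge(28l+8)/(3l+1)>9$. Corollary~\ref{crit} applies.
\end{proof}

\subsection{When $m$ is $7$}

We show that $S\subset[2,5]_7$. Suppose instead that $S^*$ contains $0$ or $1$. Then
\[
\alpha_j+\alpha_{j+1}\le1\quad\text{for all }j .
\]
This is Lemma~\ref{fib}(i) if $1\in S^*$, while if $0\in S^*$ the same lemma gives $\alpha_j\le1/2$ for all $j$. Put $\sigma_j=\alpha_j+\alpha_{-j}$, and note that $\sigma_3\le1$. Since $\alpha+\lambda\ge2/5$, rounding up the weights in \eqref{weights} gives
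\[
\Sigma:=0.377\,\sigma_1+1.224\,\sigma_2+1.901\,\sigma_3\ge2.8 .
\]

If $\alpha_3\alpha_4=0$, we may assume by symmetry that $\alpha_4=0$. Doubling maps the fibre over $5$ onto the fibre over $3$, so $\alpha_3+\alpha_5\le1$. Therefore
\[
\Sigma\le0.377(\alpha_1+\alpha_2)+(\alpha_2+\alpha_3)+(\alpha_3+\alpha_5)+0.377(\alpha_5+\alpha_6)\le2.754 .
\]

If $\alpha_3\alpha_4\ne0$, then each of
\[
\alpha_1+\sigma_3,\qquad\alpha_6+\sigma_3,\qquad2\alpha_2+\alpha_4,\qquad2\alpha_5+\alpha_3
\]
is at most $8/7$. This is clear when its first term vanishes. Otherwise it is Lemma~\ref{fib}(ii), applied to $1+3=4$, $6+4=3$, $2+2=4$ or $5+5=3$. Therefore
\[
\Sigma=0.377(\sigma_1+2\sigma_3)+0.612(2\sigma_2+\sigma_3)+0.535\,\sigma_3\le0.989\cdot\tfrac{16}{7}+0.535<2.796 .
\]
Both cases contradict $\Sigma\ge2.8$. This completes the proof of Proposition~\ref{strip}.\qed

\section{Proof of Theorem~\ref{main}}\label{final}

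Each of the sets (i)--(iii) has $l|H|=ln/m$ elements. Up to the order of the summands, the only relations $i+j=s$ within $[l,2l+1]_m$ are
\begin{gather*}
l+l=2l,\qquad l+(l+1)=2l+1,\\
2l+(2l+1)=l,\qquad(2l+1)+(2l+1)=l+1 .
\end{gather*}
None of these can occur in (i), and only the first in (ii). In (ii) or (iii), a solution of $x+y=z$ lying over one of them would have exactly two of its three $H$-components in the subgroup $K$, which is impossible. So all the listed sets are sum-free.

Conversely, let $A$ be sum-free with $|A|\ge ln/m$. It remains to show that $A$ is on the list. Let $\phi$ be the homomorphism given by Proposition~\ref{strip}, and put
\[
H=\ker\phi,\qquad X=A\cap\phi^{-1}(l),\qquad Y=(-A)\cap\phi^{-1}(l).
\]
Since $\phi$ is central, Lemma~\ref{pairs} shows that
\begin{equation}\label{shape}
A=X\cup(-Y)\cup\Bigl(\phi^{-1}([l+1,2l]_m)\setminus\bigl(2\cdot X\cup2\cdot(-Y)\bigr)\Bigr).
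\end{equation}
The set $X+(X\cup Y)$ lies over $2l$ and is contained in $(A+A)\cup(A-A)$, so it misses $A$. By \eqref{shape},
\[
X+(X\cup Y)\subset2\cdot X .
\]
If $X\ne\emptyset$, comparing sizes gives $Y\subset X$ and $|X+X|=|X|$. The second relation means that $X$ is a coset of a subgroup $K$ of $H$. Replacing $\phi$ by $-\phi$ replaces $(X,Y)$ by $(-Y,-X)$, so the same statements hold with $X$ and $Y$ interchanged. After making this replacement if necessary, we are in one of three cases:
\[
X=Y=\emptyset;\qquad X\text{ is a coset of }K\text{ and }Y=\emptyset;\qquad X=Y\text{ is a coset of }K .
\]

Choose $x_0\in\phi^{-1}(l)$, with $x_0\in X$ if $X\ne\emptyset$, and define $f:\zm\to G$ by $f(j)=-3jx_0$. As $-3l\equiv1\pmod m$, we have $\phi(f(j))=j$ and $f(l)=x_0$. So $(H,f)$ is a splitting, and $X=(K,\{l\}_m)$ unless $X$ is empty. In the three cases, \eqref{shape} is the set (i), (ii) and (iii) respectively.\qed

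\section{Concluding remarks}

The proofs of \eqref{lam} and Lemma~\ref{five} use only that $n$ is odd. They show that a sum-free set of density at least $0.325$ in any abelian group of odd order lies in $\{x:\re\gamma(x)<1/2\}$ for some character $\gamma$. In groups of large prime order, Deshouillers and Lev \cite{DL} obtain a stronger conclusion for densities above $0.318$.

The paper \cite{BPR} also contains a stability theorem, together with applications to orbits under automorphisms and to counting sum-free sets. We have not reproved those results. In particular, Lemma~\ref{narrow} and the treatment of primes $m\ge13$ use the exact bound $\alpha\ge2k/m$.

\end{document}
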